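\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable tameness by the Euclidean algorithm]
{A short proof of stable tameness for $z$-automorphisms of
$F\langle x,y,z\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10, 16W20. Secondary 14R10, 16W25.}
\keywords{Automorphisms, coordinates, free associative algebras,
stable tameness, Euclidean algorithm.}

\maketitle

\noindent\textbf{Abstract.} We give a short proof of the theorem of
Belov-Kanel and Yu that, over any field $F$, an automorphism of
$F\langle x,y,z\rangle$ fixing $z$ is tame once a fourth variable is
adjoined. The main step is the Euclidean algorithm, applied to a single
relation between partial derivatives.

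\section{\bf Introduction and main results}

\noindent Let $F$ be any field. All algebras, automorphisms and tensor
products are over $F$. An automorphism of $F\langle x_1,\dots,x_n\rangle$
is called \emph{elementary} if it sends one variable $x_i$ to
$\alpha x_i+p$, where $\alpha\in F^*$ and $p$ does not involve $x_i$, and
leaves the other variables alone. Products of such automorphisms are
\emph{tame}. An automorphism is \emph{stably tame} if it turns tame when
finitely many new variables, all fixed by it, are adjoined. We write
$(f,g)$ for the \emph{$z$-automorphism} $x\mapsto f$, $y\mapsto g$,
$z\mapsto z$ of $F\langle x,y,z\rangle$.

\medskip

\noindent Smith \cite{S} found a way to make certain automorphisms tame
with the help of one new variable. Berson, van den Essen and Wright
\cite{BEW} established stable tameness for the $z$-automorphisms of the
polynomial algebra $F[x,y,z]$. For the free algebra, Drensky and Yu
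\cite{DY} settled the case where $f$ and $g$ are linear in $x,y$, and
Belov-Kanel and Yu \cite{BKY2} obtained the general result.

\begin{theorem}\label{main}
Over any field $F$, each $z$-automorphism of $F\langle x,y,z\rangle$ is
stably tame, and one new variable suffices.
\end{theorem}

\noindent The new variable cannot be omitted: the Anick automorphism fixes
$z$ and is wild in characteristic zero \cite{U}. Call $f$ a
\emph{$z$-coordinate} if $(f,g)$ is a $z$-automorphism for some $g$.
Theorem \ref{main} gives at once the second result of \cite{BKY2}.

\begin{theorem}
Each $z$-coordinate of $F\langle x,y,z\rangle$ is the image of $x$ under a
tame automorphism of $F\langle x,y,z,t\rangle$.
\end{theorem}

\noindent The proof in \cite{BKY2} rests on the decomposition theorem
\cite[Theorem 3.4]{BKY1}. That theorem is reached in three stages. The
first is a degree estimate for two-generated subalgebras of
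$F(z)*_FF\langle x,y\rangle$, which goes back to \cite{MLY,LY} and to
Bergman's work on centralizers. The second is the tameness of the
automorphisms of this coproduct. The third is a series of lemmas that
follow denominators through a product of elementary automorphisms.

\medskip

\noindent Our proof uses none of these. We lower the degree of $(f,g)$
directly, by automorphisms of $F\langle x,y,z\rangle$ itself. The Euclidean
algorithm takes the place of the degree estimate, and one argument in the
style of Gauss's lemma takes the place of the study of denominators. We
quote only two classical facts.

\begin{itemize}
\item[(A)] (Malcev \cite{M}, Neumann \cite{N}.) A free associative
$F$-algebra embeds in a division $F$-algebra.
\item[(B)] (Suslin \cite{Su}.) The group $SL_3(F[z_1,z_2])$ is generated
by elementary matrices.
\end{itemize}

\noindent Fact (B) is needed only for linear automorphisms, where it is
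also used in \cite{DY}, and hence in \cite{BKY2}.

\section{\bf Proofs}

\noindent We shall prove Theorem \ref{main} in the following sharper form.

\begin{theorem}\label{sharp}
If $(f,g)$ is a $z$-automorphism of $F\langle x,y,z\rangle$, then its
extension $(f,g,t)$ to $F\langle x,y,z,t\rangle$ is a product of
elementary automorphisms that fix $z$.
\end{theorem}

\noindent Put $A=F\langle x,y,z\rangle$. Let $\deg$ be the degree in $x,y$,
so that $\deg z=0$, and let $\deg0=-\infty$. Write $A=\bigoplus A_k$ for
this grading, $I=\bigoplus_{k\ge1}A_k$, and $\eps:A\to A_0=F[z]$ for the
projection. The ring $R=F[z_l,z_r]$ acts on any algebra containing $z$ by
$z_lu=zu$, $z_ru=uz$. For $h\in F\langle z,t\rangle$ we denote by $h(w)$
the result of substituting $w$ for $t$. The main work is the following
reduction.

\begin{theorem}\label{reduction}
Let $(f,g)$ be a $z$-automorphism with $f,g\in I$ and
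$m=\max(\deg f,\deg g)>1$. Then there are $a,b\in R$,
$h\in F\langle z,t\rangle$ and a $z$-automorphism $(f',g')$, with
$f',g'\in I$ of degree less than $m$, such that
\[
f=f'+b\,h(af'+bg'),\qquad g=g'-a\,h(af'+bg').
\]
\end{theorem}

\noindent\textbf{Commuting variables.} Encode a word
$z^{i_0}s_1z^{i_1}\cdots s_kz^{i_k}$, where $s_j\in\{x,y\}$, by a
commutative monomial: replace $z^{i_j}$ by $z_j^{i_j}$, and $s_j$ by $x_j$
or $y_j$ accordingly. This identifies $A_k$ with the polynomials in
$z_0,x_1,y_1,z_1,\dots,x_k,y_k,z_k$ that are linear forms in each pair
$x_j,y_j$. The product of $u\in A_j$ and $v\in A_k$ becomes $u\,v^{[j]}$,
where $[j]$ raises all indices by $j$. An element $a\in R$ acts on $A_k$ as
multiplication by $a(z_0,z_k)$. Thus $I$ is a free $R$-module, and nonzero
elements of $R$ preserve degrees on $I$.

Let $w=w_1+\dots+w_n$, with $w_i\in A_i$ and $w_n\ne0$. For any finite
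family $u_j\in A$,
\begin{equation}\label{deg}
\deg\sum_ju_jwz^j=n+\max_j\deg u_j.
\end{equation}
Indeed, if the maximum is $d\ge0$ and $u_j^+$ is the component of $u_j$ in
$A_d$, then the component of degree $d+n$ is
$\bigl(\sum_ju_j^+z_{d+n}^j\bigr)w_n^{[d]}\ne0$.

In the same way, an element $h\in F\langle z,t\rangle$ that is homogeneous
of degree $k\ge1$ in $t$ is encoded by a polynomial
$\tilde h(z_0,\dots,z_k)$. Substituting $w_e$ for the first $t$ in each
monomial of $h$, and $w_n$ for the others, gives
\begin{equation}\label{subst}
\tilde h(z_0,z_e,z_{e+n},\dots,z_N)\;w_e\,w_n^{[e]}\cdots w_n^{[N-n]},
\qquad N=e+(k-1)n.
\end{equation}
Taking $e=n$, we see that $\deg h(w)=n\deg_th$ for every
$h\in F\langle z,t\rangle$.

\medskip

\noindent\textbf{The Euclidean algorithm.} By (A), the opposite algebra
$A^{\rm op}\cong A$ lies in a division algebra $D$. The ring $S=A\otimes D$
consists of the $D$-linear combinations of words in $x,y,z$, and is graded
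by $\deg$. Order the words by length and then lexicographically. Leading
words multiply, so $S$ is a domain and $\deg$ is additive on products.

\begin{lemma}\label{euclid}
Suppose that $p_1q_1+p_2q_2=0$ in $S$, that $p_1,p_2$ are not both zero,
and that $Sq_1+Sq_2$ contains an element of degree $0$. Then
$\deg q_1\le\deg p_2$ and $\deg q_2\le\deg p_1$.
\end{lemma}

\begin{proof}
We use induction on the leading words of $q_1,q_2$. Suppose first that both
products vanish. By symmetry let $q_1\ne0$. Then $p_1=0$, $p_2\ne0$ and
$q_2=0$. As $Sq_1$ contains an element of degree $0$, we have $\deg q_1=0$,
and both inequalities hold.

Otherwise $\deg p_1+\deg q_1=\deg p_2+\deg q_2$ is finite, so the two
inequalities are equivalent. The products have the same leading word, so by
symmetry we may assume that the leading word of $q_2$ ends with that of
$q_1$. Choose a term $c\in S$ such that $cq_1$ and $q_2$ have the same
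leading term. The relation
\[
(p_1+p_2c)\,q_1+p_2\,(q_2-cq_1)=0
\]
again satisfies the hypotheses, and induction gives $\deg q_1\le\deg p_2$.
\end{proof}

\noindent\textbf{A derivation.} Let $E=A\otimes A^{\rm op}\subset S$. It
acts on $A$ by $(p\otimes q)u=puq$ and contains $R=F[z]\otimes F[z]$. We
make $E$ an $A$-bimodule by $u(p\otimes q)v=up\otimes qv$. The domain $E$
is graded by the degree of the first factor, the \emph{left degree}, which
agrees with $\deg$ on $S$. It is also graded by the degree of the second
factor, the \emph{right degree}.

For the next four lemmas, fix a $z$-automorphism $(f,g)$ with $f,g\in I$,
and coprime elements $a,b\in R$. Put
\[
w=af+bg,\qquad n=\deg w,\qquad C=\{h(w):h\in F\langle z,t\rangle\}.
\]
The automorphism restricts to an $R$-linear bijection of $I$ that sends
$ax+by$ to $w$. Hence $n\ge1$, and $w\notin\pi A$ for every prime
$\pi\in R$. Since $A$ is free on $f,g,z$, there is a derivation
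\[
\delta:A\to E,\qquad \delta z=0,\quad\delta f=b,\quad\delta g=-a.
\]
It is $R$-linear, so $\delta w=0$ and $\delta C=0$. It cuts a word in
$f,g,z$ at a letter $f$ or $g$, in all possible ways, and inserts $b$ or
$-a$ at the cut. Therefore
\begin{equation}\label{coass}
(\delta\otimes1)\delta=(1\otimes\delta)\delta,
\end{equation}
both sides being the sum over all ways to cut at two different letters.

\begin{lemma}\label{division}
If $(1\otimes\eps)\delta u=0$, then $u=\eps(u)+\sum_ju_jwz^j$ for some
$u_j\in A$. Moreover, $\ker\delta=C$.
\end{lemma}

\begin{proof}
Splitting each word in $f,g,z$ at its last letter $f$ or $g$, write
$u=\eps(u)+pf+qg$ with $p,q\in A\otimes F[z]$. Since $\eps$ kills $f$ and
$g$, we have $(1\otimes\eps)\delta u=pb-qa$. Now $A\otimes F[z]$ is a free
right $R$-module and $a,b$ are coprime. So $pb=qa$ implies $p=ra$ and
$q=rb$ for some $r=\sum u_j\otimes z^j$, and then $u=\eps(u)+rw$.

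If $\delta u=0$, then $\sum(\delta u_j)wz^j=0$. Expanding the first tensor
factor in words and applying \eqref{deg} to the second, we get
$\delta u_j=0$ for all $j$. By \eqref{deg} and induction on the degree,
$u_j\in C$. Hence $u\in C$.
\end{proof}

\noindent Let $M$ be the set of all $u\in A$ with
$0\ne\delta u\in F[z]\otimes A$. The next lemma is the key step.

\begin{lemma}\label{small}
The set $M$ contains an element of degree at most $\max(n-1,1)$.
\end{lemma}

\begin{proof}
For a word $u$ in $x,y,z$, let $\partial u/\partial x\in E$ be the sum of
$p\otimes q$ over all factorizations $u=pxq$. Extend this linearly, and
define $\partial u/\partial y$ likewise. The Leibniz rule gives
\[
\delta u=\frac{\partial u}{\partial x}\,\delta x+
\frac{\partial u}{\partial y}\,\delta y .
\]
Taking $u=f$ and $u=g$, we see that $E\,\delta x+E\,\delta y$ contains $a$
and $b$. Taking $u=w$, we get a relation whose coefficients
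$\partial w/\partial x$, $\partial w/\partial y$ are not both zero and have
left degree less than $n$. By Lemma \ref{euclid}, the left degrees of
$\delta x$ and $\delta y$ are less than $n$.

Let $L$ be the span of the elements $(1\otimes\ell)\delta x$ and
$(1\otimes\ell)\delta y$, where $\ell$ runs over the linear forms on $A$.
Then $\delta x,\delta y\in L\otimes A$, and all elements of $L$ have degree
less than $n$. By \eqref{coass},
\[
\delta\bigl((1\otimes\ell)\delta x\bigr)
=(1\otimes1\otimes\ell)(1\otimes\delta)\delta x\in L\otimes A,
\]
and similarly for $y$. Thus $\delta$ maps $L+Fx+Fy$ into $L\otimes A$.

Among the $u\in L+Fx+Fy$ with $\delta u\ne0$, which exist because
$\delta\ne0$, choose one whose degree \emph{with respect to $f,g$} is
least. Each $(1\otimes\ell)\delta u$ lies in $L$ and has smaller degree
with respect to $f,g$, so it is killed by $\delta$. By Lemma
\ref{division} it is an element of $C$ of degree less than $n$, that is, an
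element of $F[z]$. Hence $u\in M$, and $\deg u\le\max(n-1,1)$.
\end{proof}

\begin{lemma}\label{slice}
There is $u\in I$ with $0\ne\delta u\in R$ and $\deg u\le\max(n-1,1)$.
\end{lemma}

\begin{proof}
Choose $u\in I$ of least degree such that $\lambda=\delta u$ is a nonzero
element of $R$; one of $f,g$ has this property. By Lemma \ref{small}, it is
enough to show that no $v\in M$ has $\deg v<\deg u$.

Suppose otherwise, and choose such a $v$ for which the right degree $d$ of
$\delta v$ is least. Then $d>0$, since otherwise $\delta v\in R$ and
$v-\eps(v)$ would contradict the choice of $u$. Put
\[
\mu=(1\otimes\eps)\delta v\in R,\qquad v'=\lambda v-\mu u .
\]
Then $\deg v'\le\deg u$. The element
$\delta v'=\lambda\,\delta v-\mu\lambda$ lies in $F[z]\otimes A$, has right
degree $d$, and is killed by $1\otimes\eps$. Lemma \ref{division} gives
\[
v'=\eps(v')+\sum_jv_jwz^j,\qquad \delta v'=\sum_j(\delta v_j)wz^j.
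\]
By \eqref{deg}, all $v_j$ have degree less than $\deg u$. Applying
\eqref{deg} to the second tensor factor as before, we see that every
$\delta v_j$ lies in $F[z]\otimes A$ and has right degree at most $d-n$.
Some $\delta v_j$ is nonzero, and this $v_j$ contradicts the choice of $v$.
\end{proof}

\noindent Let $H\subset F\langle z,t\rangle$ be the span of the monomials
of degree at least $2$ in $t$. It is a free $R$-module, and
$\deg h(w)\ge2n$ for $0\ne h\in H$. Every element of the $R$-module
$C+A_{\le n}$ has the form $h(w)+r$ with $h\in H$ and $\deg r\le n$.

\begin{lemma}\label{gauss}
If $v\in I$, $0\ne\lambda\in R$ and $\lambda v\in C+A_{\le n}$, then
$v\in C+A_{\le n}$.
\end{lemma}

\begin{proof}
It suffices to treat a prime $\lambda=\pi$. Reversing all words
interchanges $z_l$ and $z_r$, so we may assume that $\pi$ involves $z_l$.
Write $\pi v=h(w)+r$ with $h\in H$ and $\deg r\le n$. A homogeneous
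component of $h$ of the form $\pi h'$ can be removed by replacing $v$ with
$v-h'(w)$. If nothing is left of $h$, then $\deg v\le n$ and we are done.
So suppose that the top component $h_k$ of $h$, where $k\ge2$, is not in
$\pi H$.

If $\pi\in F[z_l]$, let $e$ be the largest index with $w_e\notin\pi A$.
Otherwise let $e=n$. In both cases $h(w)$ does not change modulo $\pi A$
when the first $w$ in each monomial is replaced by $w_1+\dots+w_e$. After
this replacement, the component of degree $N=e+(k-1)n$ is the product
\eqref{subst}, formed with $h_k$. Since $N>n$, this component lies in
$\pi A$, so the prime $\pi(z_0,z_N)$ divides the product.

But it divides none of the factors. For the first factor this is the
assumption on $h_k$. For $w_e$ it is the choice of $e$ if $\pi\in F[z_l]$;
otherwise $\pi(z_0,z_N)$ involves $z_N$, while $w_e\ne0$ does not. The
remaining factors are nonzero and do not involve $z_0$. This is a
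contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Choose coprime $a,b\in R$ so that $n=\deg(af+bg)$ is least. Then $n\le m$,
and every nonzero element of $Rf+Rg$ has degree at least $n$. Take $u$ from
Lemma \ref{slice} and put $\lambda=\delta u$. The elements
\[
\lambda f-bu,\qquad \lambda g+au
\]
are killed by $\delta$, so they lie in $C\cap I$.

If $n=m$, these elements have degree at most $n$ and therefore lie in $Rw$.
Then $au,bu\in Rf+Rg$. One of them is nonzero, and its degree is less than
$n$ because $n>1$. This is impossible, so $n<m$.

Since $\deg u\le n$, both $\lambda f$ and $\lambda g$ lie in $C+A_{\le n}$.
By Lemma \ref{gauss},
\[
f=f'+h_1(w),\qquad g=g'+h_2(w),
\]
where $h_1,h_2\in H$ and $f',g'\in I$ have degree at most $n$. The element
$(ah_1+bh_2)(w)=w-af'-bg'$ has degree at most $n$. Hence $ah_1+bh_2=0$ and
$w=af'+bg'$. As $a,b$ are coprime and $H$ is free, $h_1=bh$ and $h_2=-ah$
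for some $h\in H$. These are the required formulas. They show that
$f',g',z$ generate $A$. More precisely, $(f',g')$ is the composite of
$(f,g)$ with
\[
(x-b\,h(ax+by),\ y+a\,h(ax+by)).
\]
The latter map fixes $ax+by$, so it is inverted by changing the sign of
$h$. Thus $(f',g')$ is a $z$-automorphism.
\end{proof}

\noindent An \emph{elementary transformation} of a triple multiplies one
entry by an element of $F^*$, or adds to it a polynomial in $z$ and the
other two entries. It amounts to composition with an elementary
automorphism fixing $z$. The last lemma is Smith's device \cite{S}, used as
in \cite{BKY2}.

\begin{lemma}\label{smith}
In Theorem \ref{reduction}, the triple $(f,g,t)$ is obtained from
$(f',g',t)$ by six elementary transformations.
\end{lemma}

\begin{proof}
Put $w=af'+bg'$ and perform the steps
\begin{align*}
(f',g',t)&\to(f',\ g',\ t+h(w))\to(f+bt,\ g-at,\ t+h(w))\\
&\to(f+bt,\ g-at,\ t)\to(f,g,t).
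\end{align*}
The second and fourth arrows are two transformations each. The third is
elementary because $a(f+bt)+b(g-at)=w$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sharp} and \ref{main}]
Subtracting $\eps(f)$ and $\eps(g)$, we may assume that $f,g\in I$. By
Theorem \ref{reduction}, Lemma \ref{smith} and induction on $m$, we may
also assume that $f,g\in A_1$. The automorphism is then graded, so it acts
on $A_1=Rx\oplus Ry$ by a matrix $P\in GL_2(R)$. Multiplying $f$ by an
element of $F^*$, we arrange that $\det P=1$. By (B), the matrix
$\operatorname{diag}(P,1)$ is a product of elementary matrices over $R$.
Each of them adds to one of $x,y,t$ an $R$-multiple of another, and so
defines an elementary automorphism fixing $z$.
\end{proof}

\begin{remark}
Theorem \ref{reduction} shows that the group of $z$-automorphisms is
generated by the translations $(x+p(z),y+q(z))$, by $GL_2(R)$, and by the
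Anick type maps $(x+b\,h(ax+by),\,y-a\,h(ax+by))$. Setting $z=0$ turns each
of these into a tame automorphism of $F\langle x,y\rangle$. So the theorem
of Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{ML}, that all
automorphisms of $F\langle x,y\rangle$ are tame, follows from the argument
and is not used in it.
\end{remark}

\section{\bf Acknowledgements}

\noindent The theorems of Section 1, and the form of the generators in
Theorem \ref{reduction}, are due to Belov-Kanel and Yu \cite{BKY1,BKY2}.
Lemma \ref{gauss} serves the same purpose as their lemmas on denominators.
Lemma \ref{smith} and the treatment of the linear case come from
\cite{S,DY,BKY2}. Lemma \ref{euclid} is an instance of Cohn's weak
algorithm \cite{C}. The partial derivatives are those of Dicks and Lewin
\cite{DL}, and Euclidean reduction of partial derivatives was applied to
coordinates of $F[x,y]$ by Shpilrain and Yu \cite{SY}. Identity
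\eqref{coass} is the coassociativity of the free difference quotient; see
\cite{V}. The minimal choice in Lemma \ref{small} imitates the choice of a
local slice of a locally nilpotent derivation. The encoding by commuting
variables is familiar from Formanek's work \cite{Fo}. The contribution of
this note is the direct proof of Theorem \ref{reduction}, in particular
Lemmas \ref{small} and \ref{slice}.

\end{document}
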